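# The optimal uniform bound on Sobolev norm growth for periodic generalized KdV equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the generalized KdV equation on the circle, with any polynomial nonlinearity and any real $s>1$, we prove that solutions bounded in $H^1$ satisfy $\|u(t)\|_{H^s}\le C(\|u(0)\|_{H^s}+\langle t\rangle^{(s-1)/2})$. There is no $\varepsilon$ or logarithmic loss, and $C$ depends on the solution only through its $H^1$ bound. We also prove that this estimate is optimal: for the quartic equation, the last term cannot be replaced by any $o(t^{(s-1)/2})$.

## 1. Introduction

We consider real solutions of
$$u_t+u_{xxx}=\partial_xP(u),\qquad u(0)=f,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z, \tag{1.1}$$
where $P$ is a real polynomial. Tori carry normalized measure. We write $\langle k\rangle=\max(1,|k|)$ and $\|f\|_{H^s}^2=\sum\langle k\rangle^{2s}|\hat f(k)|^2$.

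### Previous results

Polynomial bounds on high Sobolev norms go back to Bourgain [2]. For solutions of (1.1) that are bounded in $H^1$, the following bounds on $\|u(t)\|_{H^s}$ are known (see also [15]).

- Staffilani [14] obtained $\langle t\rangle^{2s}$ for pure powers.
- Oh and Stefanov [11, Theorem 3] obtained $\langle t\rangle^{s-1+\varepsilon}$ for all polynomials and all real $s>1$.
- Planchon, Tzvetkov and Visciglia [12, Theorem 1.1] obtained $\langle t\rangle^{(s-1)/2+\varepsilon}$ for defocusing pure powers and integers $s\ge2$. They note that the argument extends to other pure powers under an $H^1$ bound. They also note that their estimate is uniform on bounded subsets of $H^1$, apart from the term $\|f\|_{H^s}$.

To my knowledge, [12] is the best bound for pure powers and integer $s$, and [11] is the best for general polynomials and for data of non-integer regularity.

### New results

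**Theorem 1.** Let $P$ be any real polynomial, let $s>1$ be real, and let $R>0$. There is $C=C(P,s,R)$ with the following property. If $f\in H^s$ and $\|u(t)\|_{H^1}\le R$ on an interval containing $0$, then on that interval
$$\|u(t)\|_{H^s}^2\le\|f\|_{H^s}^2+C\langle t\rangle^{s-1}\qquad(1<s\le2),$$
$$\|u(t)\|_{H^s}^{2/(s-1)}\le\|f\|_{H^s}^{2/(s-1)}+C\langle t\rangle\qquad(s\ge2).$$
In particular, after enlarging $C$,
$$\|u(t)\|_{H^s}\le C\big(\|f\|_{H^s}+\langle t\rangle^{(s-1)/2}\big). \tag{1.2}$$

By conservation of mass and energy, the $H^1$ hypothesis holds on all of $\mathbb R$ if $\deg P\le4$, or if $P$ has odd degree and positive leading coefficient.

Theorem 1 halves the exponent of [11] in the full generality of that paper, and it reaches the endpoint $\varepsilon=0$ missing in [12]. The next theorem shows that (1.2) admits no further improvement in the time dependence.

**Theorem 2.** Let $s>1$ and let $P(z)=z^4+O(z^5)$ be a polynomial, for example $z^4$ or the defocusing $z^4+z^5$.

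(a) Let $R,C>0$ and let $\varphi(t)=o(t^{(s-1)/2})$ as $t\to\infty$. There are a smooth global solution with $\sup_t\|u(t)\|_{H^1}\le R$ and a time $t>0$ such that
$$\|u(t)\|_{H^s}>C\|f\|_{H^s}+\varphi(t).$$

(b) For every $\eta>0$ there is a smooth global solution with $\|f\|_{H^s}\le\eta$ and $\sup_t\|u(t)\|_{H^s}\ge1/\eta$.

Theorem 2 concerns the uniform estimate (1.2). It does not produce a single unbounded orbit, and it leaves open whether better bounds hold for other particular nonlinearities, such as $z^5$.

### Method

Section 2 proves a periodic Airy Strichartz estimate without loss for $p<6$. Bourgain's estimates [1] are lossless for $p\le4$ and lose $N^\varepsilon$ for $4<p\le6$. The lossless estimate for the parabola was recently proved by Deng, Fan, Guo, Guo and Luo [8]. We need the cubic curve and give a complete proof. It uses the high–low method of Guth, Maldague and Wang [10], in the non-Archimedean form of Guo, Li and Yung [9].

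Section 3 constructs a modified energy by multiplier corrections, in the spirit of [4, 13]. The key observation of [12] is that the worst terms in the energy flux have five differentiated factors. Lemma 6 establishes this structure for non-polynomial multipliers.

Section 4 follows the general scheme of [6]: a resonant frequency set, a finite system of ODEs, and an approximation argument. Here the set is a chain of five-wave resonances, and transport along it follows from a monotonicity formula.

## 2. A lossless Strichartz estimate

**Proposition 3.** For $4<p<6$,
$$\Big\|\sum_n a_ne^{i(nx+n^3t)}\Big\|_{L^p(\mathbb T^2)}\le C_p\|a\|_{\ell^2}.$$

We may assume that $a$ is finitely supported.

### 2.1. Reduction and geometry

If $\Lambda\subset\mathbb Z^2$ is a subgroup of finite index, Fourier projection onto $\Lambda$ is averaging over the finite group $\Lambda^\perp\subset\mathbb T^2$. It is therefore a conditional expectation. Let $\mathbb E_j$ be the projection onto $5^j\mathbb Z^2$, with associated $\sigma$-algebras $\mathcal F_0\supset\mathcal F_1\supset\cdots$.

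Suppose finitely many functions $d_j$ have spectra in $5^j\mathbb Z^2\setminus5^{j+1}\mathbb Z^2$. They are martingale differences, so Burkholder's square function inequality [3] and Minkowski's inequality give
$$\Big\|\sum d_j\Big\|_q^2\le C_q\sum\|d_j\|_q^2,\qquad2\le q<\infty. \tag{2.1}$$

Call $\phi(n)=An^2+Bn^3$ *admissible* if $A,B\in\mathbb Z$, $5\nmid A$ and $5\mid B$. Every $n\ne0$ has the form $5^j(a+5m)$ with $1\le a\le4$, and
$$(a+5m)^3=a^3+15a^2m+25(3am^2+5m^3).$$
Integer matrices with nonzero determinant preserve the measure on $\mathbb T^2$. By (2.1), it therefore suffices to prove the estimate for
$$F=\sum a_ne^{i(nx+\phi(n)t)}, \tag{2.2}$$
uniformly over admissible $\phi$. This class is stable under rescaling, since
$$\phi(a+5^jm)=\phi(a)+5^j\phi'(a)m+5^{2j}\big((A+3Ba)m^2+5^jBm^3\big). \tag{2.3}$$

A *cell* of level $\ell(\theta)=j$ is a residue class $\theta=a+5^j\mathbb Z$. We write $\theta'\prec\theta$ for its five children of level $j+1$, and $F_\theta$ for the part of $F$ with $n\in\theta$. Put
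$$C_\theta=\{(\xi,\eta)\in\mathbb Z^2:\xi\in\theta,\ \eta\equiv\phi(\xi)\bmod5^{2j}\},$$
$$\Lambda_\theta=\{(\xi,\eta)\in\mathbb Z^2:5^j\mid\xi,\ \eta\equiv\phi'(a)\xi\bmod5^{2j}\},$$
and let $\Lambda_\theta^*$ be the part of $\Lambda_\theta$ where $5^{j+1}\nmid\xi$. By (2.3), $C_\theta$ is a coset of $\Lambda_\theta\subset5^j\mathbb Z^2$. Also $C_{\theta'}\subset C_\theta$ for $\theta'\prec\theta$. We need two facts.

**(G1)** If $\theta',\theta''$ are distinct children of $\theta$, then $C_{\theta'}-C_{\theta''}\subset\Lambda_\theta^*$. The sets $\Lambda_\theta^*$, over all levels, are pairwise disjoint.

The first assertion is immediate. For the second, a point of $\Lambda_\theta^*$ determines $j$ and $\phi'(a)\bmod5^j$. This determines $\theta$, because $\phi'(a)-\phi'(b)=(a-b)(2A+3B(a+b))$ and the last factor is prime to $5$.

**(G2)** Let $j\ge1$. Let $\theta$ and $\omega$ range over the level $j$ cells in two different classes mod $5$. If the bounded functions $g^1_\theta,g^2_\omega$ have spectra in $C_\theta,C_\omega$, then
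$$\mathbb E_j\Big|\sum_\theta g^1_\theta\sum_\omega g^2_\omega\Big|^2=\sum_\theta|g^1_\theta|^2\sum_\omega|g^2_\omega|^2.$$

Indeed, for $a\in\theta$ and $b\in\omega$, the product $g^1_\theta g^2_\omega$ has spectrum in $(a+b,\phi(a)+\phi(b))+5^j\mathbb Z^2$. These cosets are distinct for distinct pairs $(\theta,\omega)$. To see this, note that for $5\mid h$,
$$\phi(a+h)+\phi(b-h)-\phi(a)-\phi(b)=hw,\qquad w\equiv\phi'(a)-\phi'(b)\not\equiv0\pmod5.$$

### 2.2. A weak-type bilinear estimate

**Lemma 4.** Let $F^1,F^2$ be of the form (2.2), with the same $\phi$ and with $\|F^i\|_2=1$. Suppose their frequencies $n$ lie in two different classes mod $5$. Then the set $U=\{\min(|F^1|,|F^2|)>\lambda\}$ satisfies $|U|\le C\lambda^{-6}$, with $C$ absolute.

*Proof.* We may assume $\lambda\ge8$. Put $h=8/\lambda$. Choose $J\ge1$ so that each level $J$ cell contains at most one frequency. Let $F$ be either function.

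Define, by downward induction on the level,
$$g_\theta=\begin{cases}F_\theta,&\ell(\theta)=J,\\ \sum_{\theta'\prec\theta}f_{\theta'},&\ell(\theta)<J,\end{cases}\qquad f_\theta=g_\theta\mathbf 1_{\{|g_\theta|\le h\}},\qquad b_\theta=g_\theta-f_\theta.$$
A function with spectrum in $C_\theta$ has $\Lambda_\theta^\perp$-invariant modulus. Hence, inductively, all three functions have spectrum in $C_\theta$. For $0\le j\le J$ we have
$$F=\sum_{\ell(\theta)=j}g_\theta+\sum_{\ell(\theta)>j}b_\theta. \tag{2.4}$$
Set
$$M_j=\sum_{\ell(\theta)=j}|f_\theta|^2+\sum_{\ell(\theta)\ge j}|b_\theta|^2.$$
Then $M_J=1$ and
$$M_j-M_{j+1}=\sum_{\ell(\theta)=j}D_\theta,\qquad D_\theta=|g_\theta|^2-\sum_{\theta'\prec\theta}|f_{\theta'}|^2.$$
By (G1), $D_\theta$ has spectrum in $\Lambda_\theta^*$. So $M_J,\dots,M_0$ is a martingale for $\mathcal F_J\subset\dots\subset\mathcal F_0$, and the $D_\theta$ are mutually orthogonal.

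Moreover, $D_\theta$ is orthogonal to the $\mathcal F_{\ell(\theta)+1}$-measurable function $\sum_{\theta'\prec\theta}|f_{\theta'}|^2$. Therefore
$$\|D_\theta\|_2^2=\|g_\theta\|_4^4-\Big\|\sum_{\theta'\prec\theta}|f_{\theta'}|^2\Big\|_2^2\le\|b_\theta\|_4^4+\|f_\theta\|_4^4-\sum_{\theta'\prec\theta}\|f_{\theta'}\|_4^4.$$
The sum over $\theta$ telescopes. Since $|g_\theta|\le5h$ for $\ell(\theta)<J$, we get
$$\|M_0-1\|_2^2\le\|f_{\mathbb Z}\|_4^4+\sum_{\ell(\theta)<J}\|b_\theta\|_4^4\le25h^2\int M_0=25h^2.$$

Apply this construction to both $F^1$ and $F^2$. Let $S_j\in\mathcal F_j$ be the set where $j$ is the largest index with $\max(M_j^1,M_j^2)>2$. Doob's maximal inequality gives $\sum_j|S_j|\le50h^2$.

Each nonzero value of $b_\theta$ exceeds $h$ in modulus. Hence, wherever $M_{j+1}\le2$,
$$\sum_{\ell(\theta)>j}|b_\theta|\le\frac2h=\frac\lambda4,\qquad\sum_{\ell(\theta)=j}|g_\theta|^2\le10. \tag{2.5}$$
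Outside $\bigcup_{j\ge1}S_j$ this holds with $j=0$, and then $|F^i|\le\sqrt{10}+\lambda/4<\lambda$. Thus $U\subset\bigcup_{j\ge1}S_j$.

For $j\ge1$, (2.4), (2.5) and (G2) give
$$(\lambda/2)^4|U\cap S_j|\le\int_{S_j}\Big|\sum_{\ell(\theta)=j}g_\theta^1\sum_{\ell(\omega)=j}g_\omega^2\Big|^2\le100|S_j|.$$
Summing over $j$ yields $|U|\lesssim\lambda^{-4}h^2\lesssim\lambda^{-6}$. ∎

### 2.3. Proof of Proposition 3

Let $K$ be the best constant in $\|F\|_p\le K\|F\|_2$, over all admissible $\phi$ and all sums (2.2) with at most $n_0$ terms. Then $K\le\sqrt{n_0}$. We bound $K$ independently of $n_0$.

Put $q=p/2$, normalize $\|F\|_2=1$, and let $\mu_\theta=\|F_\theta\|_2^2$. For $F^1,F^2$ as in Lemma 4, each with at most $n_0$ terms, the condition $p<6$ gives
$$\|F^1F^2\|_q\le\big\|\min_i|F^i|\big\|_p\,\big\|\max_i|F^i|\big\|_p\lesssim K.$$
Rescaling by (2.3), we obtain $\|F_{\theta'}F_{\theta''}\|_q^2\lesssim K^2\mu_{\theta'}\mu_{\theta''}$ for distinct children of any cell.

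Now write
$$|F|^2=1+\sum_\theta\Delta_\theta,\qquad\Delta_\theta=|F_\theta|^2-\sum_{\theta'\prec\theta}|F_{\theta'}|^2.$$
The sum is finite, $\Delta_\theta$ has spectrum in $\Lambda_\theta^*$, and
$$\|\Delta_\theta\|_q^2\lesssim K^2\nu_\theta,\qquad\nu_\theta:=\mu_\theta^2-\sum_{\theta'\prec\theta}\mu_{\theta'}^2.$$

The Fourier projection $\Pi_\theta$ onto $\Lambda_\theta^*$ is a difference of two conditional expectations. Thus $(G_\theta)\mapsto\sum\Pi_\theta G_\theta$ is bounded from $\ell^1L^\infty$ to $L^\infty$. By (G1) it is bounded from $\ell^2L^2$ to $L^2$. By interpolation, as in [16], it is bounded from $\ell^{q'}L^q$ to $L^q$.

Put $\gamma=2/q\in(0,1)$ and discard cells with $\mu_\theta=0$. Hölder's inequality and $\sum_{\ell(\theta)=j}\mu_\theta=1$ give
$$\Big\|\sum_{\ell(\theta)=j}\Delta_\theta\Big\|_q^2\lesssim K^2\Big(\sum_{\ell(\theta)=j}\nu_\theta^{q'/2}\Big)^{2/q'}\le K^2\sum_{\ell(\theta)=j}\mu_\theta^{\gamma-1}\nu_\theta.$$
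The inequality $\gamma(1-x)\le1-x^\gamma$, applied to $x=\mu_{\theta'}/\mu_\theta$, shows that
$$\gamma\mu_\theta^{\gamma-1}\nu_\theta\le\mu_\theta^{1+\gamma}-\sum_{\theta'\prec\theta}\mu_{\theta'}^{1+\gamma}.$$
Summed over all cells, the right side telescopes to at most $1$. By (2.1), $\|F\|_p^2\le1+C_pK$. Hence $K^2\le1+C_pK$, which bounds $K$. ∎

## 3. Proof of Theorem 1

In this section implicit constants may depend on $P,s,R$. By the symmetry $(t,x)\mapsto(-t,-x)$, we consider only $t\ge0$.

### 3.1. Local theory and a multilinear estimate

With $\tilde v$ the space-time Fourier transform, set
$$\|v\|_{X^{r,b}}=\|\langle k\rangle^r\langle\tau-k^3\rangle^b\tilde v\|_{\ell^2_kL^2_\tau},\qquad\|v\|_{Y^r}=\|v\|_{X^{r,1/2}}+\|\langle k\rangle^r\tilde v\|_{\ell^2_kL^1_\tau}.$$
We use the known Cauchy theory of [5] and [11, Theorem 1], in the following form.

> Let $r\ge1$. Equation (1.1) is locally well posed in $H^r$. There is $\delta=\delta(P,r,R)\in(0,1]$ such that, for $f\in H^r$ with $\|f\|_{H^1}\le R$, the solution exists on $[0,\delta]$. On this interval its translate $u\big(t,x-\int_0^t\int_{\mathbb T}P'(u)\big)$ agrees with some $v^{(r)}\in Y^r$ satisfying $\|v^{(r)}\|_{Y^r}\le C(P,r,R)\|f\|_{H^r}$.

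In [11] the mean is first subtracted. This replaces $P$ by $P(\cdot+\hat f(0))$, whose coefficients are bounded in terms of $P$ and $R$, so the constants are uniform in the mean. Iterating the statement shows that higher regularity persists as long as the $H^1$ norm stays bounded.

By the standard transference argument, Proposition 3 gives $X^{0,b}\subset L^{11/2}(\mathbb R\times\mathbb T)$ for every $b>1/2$. Interpolating with $X^{0,0}=L^2$, we find $b_0\in(0,1/2)$ such that
$$X^{0,b_0}\subset L^p(\mathbb R\times\mathbb T),\qquad2\le p\le5. \tag{3.1}$$

Let $\Gamma_d=\{k\in\mathbb Z^d:\sum k_j=0\}$ and
$$I_d(m)=\sum_{k\in\Gamma_d}m(k)\prod_{j=1}^d\hat u(k_j).$$
Let $N_1\ge N_2\ge\cdots$ be the decreasing rearrangement of the $|k_j|$, with $N_j=0$ for $j>d$. On $\Gamma_d$ we have $N_1\le(d-1)N_2$.

**Lemma 5.** Let $d\ge3$, $r\ge1$ and $|m|\le\langle N_1\rangle^{2r}\langle N_3\rangle\langle N_4\rangle\langle N_5\rangle$. Let $\delta$ be the smaller of the local times for the exponents $1$ and $r$. For smooth $f$ with $\|f\|_{H^1}\le R$ and $0\le t\le\delta$,
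$$\Big|\int_0^tI_d(m)\,dt'\Big|\lesssim_{d,r}\|f\|_{H^r}^2.$$

*Proof.* By splitting the sum, assume $|k_1|\ge\dots\ge|k_d|$. The form is invariant under spatial translation. We may therefore replace the first two factors by $\mathbf 1_{[0,t]}v^{(r)}$, replace the others by $v^{(1)}$, and integrate over $\mathbb R$. Multiplication by $\mathbf 1_{[0,t]}$ is uniformly bounded on $X^{r,b_0}$, since $0<b_0<1/2$.

Apply Plancherel's theorem and replace all Fourier transforms by their absolute values. Put $r$ derivatives on each of the first two factors, and one on each of factors three to five that is present. By (3.1), the first $d'=\min(d,5)$ factors are controlled in $L^{d'}$. Any remaining factor is bounded in $L^\infty$ by $\|\tilde v^{(1)}\|_{\ell^1L^1}\lesssim\|v^{(1)}\|_{Y^1}$. Hölder's inequality finishes the proof. ∎

### 3.2. Division by the resonance function

Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $N\ge1$ put
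$$\psi(k)=\chi(k/N)\,k|k|^{2s},\qquad\sigma_*(k)=\frac{\psi'(k)}{3k^2}.$$
Then $\psi$ is odd, $\sigma_*$ is even, and both vanish on $[-N,N]$. Uniformly in $N$,
$$|\psi^{(j)}(k)|\lesssim|k|^{2s+1-j}\quad(j\le3),\qquad|\sigma_*^{(j)}(k)|\lesssim|k|^{2s-2-j}\quad(j\le1).$$
On $\Gamma_n$, let $\Psi_n=\sum\psi(k_j)$ and $\Omega_n=\sum k_j^3$.

**Lemma 6.** For each $n\ge3$ there is a real, even, symmetric function $\sigma_n$ on $\Gamma_n$ that vanishes when $N_1\le N$ and satisfies, uniformly in $N$,
$$|\sigma_n-\sigma_*(N_1)|\lesssim_nN_1^{2s-3}N_3, \tag{3.2}$$
$$|\Psi_n-\sigma_n\Omega_n|\lesssim_nN_1^{2s-2}N_3N_4N_5. \tag{3.3}$$

*Proof.* Assume $N_1>N$. Order the $k_j$ by decreasing modulus, and append zeros so that $n\ge5$. Put $z_j=k_j/N_1$ and
$$g(z)=N_1^{-2s-1}\psi(N_1z)-N_1^{2-2s}\sigma_*(N_1)z^3.$$
The function $g$ is odd and uniformly bounded in $C^3$ on bounded intervals. It satisfies $g'(0)=g'(\pm1)=0$. In particular $g(z)=O(|z|^3)$ and $g'(z)=O(z^2)$ on bounded intervals.

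Let $G=\sum g(z_j)$, $\omega=\sum z_j^3$ and $\rho=|z_3z_4z_5|$. We claim that
$$|G|\lesssim|z_3\omega|+\rho. \tag{3.4}$$
We use the following bound, valid for odd $C^3$ functions and bounded arguments:
$$|g(a+b+c)-g(a)-g(b)-g(c)|\lesssim|(a+b)(b+c)(c+a)|. \tag{3.5}$$
It follows by integrating $g'''(y_1+y_2+y_3)$ over the centered box with sides $|a+b|$, $|b+c|$, $|c+a|$. Let $c_0=c_0(n)>0$ be small.

*Case $|z_4|\ge c_0$.* Here $|z_5|\lesssim\rho$, so $z_4=-(z_1+z_2+z_3)+O(\rho)$. Consequently
$$G=g(z_1)+g(z_2)+g(z_3)-g(z_1+z_2+z_3)+O(\rho),$$
$$\omega=-3(z_1+z_2)(z_2+z_3)(z_3+z_1)+O(\rho).$$
Since $|z_3|\ge c_0$, (3.5) gives (3.4).

*Case $|z_4|<c_0$.* Replace $z_5,\dots,z_n$ by their sum $l=O(|z_5|)$. This changes $G$ and $\omega$ by $O(|z_5|^3)=O(\rho)$. Put
$$h=z_1+z_2=-(z_3+z_4+l)=O(|z_3|).$$
For numbers with zero sum, the sum of cubes is three times the third elementary symmetric polynomial. Thus
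$$\omega=3h(z_3z_4+z_3l+z_4l-z_1z_2)+O(\rho).$$
Since $|z_1z_2|\ge1/n$ and $c_0$ is small, we get $|h|\lesssim|\omega|+\rho$.

Because $g'(z_1)=0$, we have $g(z_1)+g(z_2)=g(z_1)-g(z_1-h)=O(h^2)$. Also $g(z_3)=-g(z_4+l)+O(|h|z_3^2)$. Finally, (3.5) with $(a,b,c)=(z_4,l,0)$ gives $g(z_4)+g(l)-g(z_4+l)=O(\rho)$. Hence $|G|\lesssim|hz_3|+\rho$, and (3.4) follows.

Now define
$$\alpha=\frac{G\,|z_3|\operatorname{sgn}\omega}{|z_3\omega|+\rho},\qquad\sigma_n=\sigma_*(N_1)+N_1^{2s-2}\alpha,$$
with $\alpha=0$ when the denominator vanishes. This function is even and symmetric. By (3.4), $|\alpha|\lesssim|z_3|$ and $|G-\alpha\omega|\lesssim\rho$. Since $\Psi_n-\sigma_n\Omega_n=N_1^{2s+1}(G-\alpha\omega)$, both estimates follow. ∎

### 3.3. The modified energy

The constant term of $P$ is irrelevant, and the linear term is removed by a translation. So write $P(z)=\sum_{n\ge3}c_nz^{n-1}$. Define
$$Q(u)=\sum_k\chi(k/N)|k|^{2s}|\hat u(k)|^2,\qquad E(u)=Q(u)+\sum_n\frac{2c_n}nI_n(\sigma_n).$$
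For smooth solutions, $\partial_t\hat u(k)=ik^3\hat u(k)+ik\widehat{P(u)}(k)$. This gives $\frac d{dt}Q=-\sum_n\frac{2ic_n}nI_n(\Psi_n)$, and therefore
$$\frac d{dt}E=\sum_n\frac{2ic_n}nI_n(\sigma_n\Omega_n-\Psi_n)+2i\sum_{n,n'}c_nc_{n'}I_{n+n'-2}(T_{n,n'}), \tag{3.6}$$
where
$$T_{n,n'}=\xi\,\sigma_n(k_1,\dots,k_{n-1},\xi),\qquad\xi=k_n+\dots+k_{n+n'-2}.$$

We claim that (3.6) is a finite sum of forms $I_d(m)$ with $d\ge3$ and
$$|m|\lesssim\mathbf 1_{\{N_1\gtrsim N\}}N_1^{2s-2}\langle N_3\rangle\langle N_4\rangle\langle N_5\rangle. \tag{3.7}$$
For the first sum this follows from (3.3).

For the second sum, let the $N_j$ refer to all $n+n'-2$ frequencies. The symbol $T=T_{n,n'}$ vanishes unless $N_1\gtrsim N$, and $|T|\lesssim|\xi|N_1^{2s-2}$. This suffices when $N_3\ge cN_1$, for a small fixed $c>0$.

In the remaining region, split according to the indices $a,b$ of the two largest frequencies. Then $k_a+k_b=O(N_3)$. If $a,b<n$ or $a,b\ge n$, then $\xi=O(N_3)$, and (3.7) holds.

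If $a<n\le b$, then $\xi=k_b+O(N_3)$. The largest argument of $\sigma_n$ has modulus $|k_b|+O(N_3)$, and the third largest has modulus at most $N_3$. By (3.2),
$$T=k_b\sigma_*(k_b)+O(N_1^{2s-2}N_3).$$
Both the region and the product $\prod\hat u(k_j)$ are invariant under exchanging $k_a$ and $k_b$. Averaging over this exchange replaces the main term by
$$\tfrac12\big(k_a\sigma_*(k_a)+k_b\sigma_*(k_b)\big)=O(N_1^{2s-2}N_3),$$
because $k\sigma_*(k)$ is odd. This proves (3.7).

### 3.4. Conclusion

Let $r=\max(1,s-1)$. For $N_1\gtrsim N$ we have $N_1^{2s-2}\lesssim N^{2s-2-2r}N_1^{2r}$. Lemma 5 gives
$$|E(u(t))-E(f)|\lesssim N^{2s-2-2r}\|f\|_{H^r}^2,\qquad0\le t\le\delta. \tag{3.8}$$
Since $|\sigma_n|\lesssim\mathbf 1_{\{N_1>N\}}N_1^{2s-2}$ and $\|\hat u\|_{\ell^1}\lesssim\|u\|_{H^1}$, Young's inequality gives
$$|E(u)-Q(u)|\lesssim N^{2s-2-2r}\|u\|_{H^r}^2.$$
The same multilinear bound shows that $E$ is continuous on $H^s$. By smooth approximation and well-posedness, (3.8) therefore holds for all $f\in H^s$ with $\|f\|_{H^1}\le R$.

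Summing over $O(\langle t\rangle)$ time steps, we obtain for every $N\ge1$
$$|Q(u(t))-Q(f)|\lesssim\langle t\rangle N^{2s-2-2r}\sup_{[0,t]}\|u\|_{H^r}^2. \tag{3.9}$$
Also
$$0\le\|u\|_{H^s}^2-Q(u)\le(2N)^{2s-2}\|u\|_{H^1}^2.$$

If $1<s\le2$, then $r=1$, and
$$\|u(t)\|_{H^s}^2\le\|f\|_{H^s}^2+CN^{2s-2}+C\langle t\rangle N^{2s-4}.$$
Taking $N=\langle t\rangle^{1/2}$ proves the first estimate.

If $s\ge2$, take $N=1$. Put $\beta=2/(s-1)\le2$ and $A=\sup_{[0,t]}\|u\|_{H^s}$, which we may assume is nonzero. Interpolation gives $\|u\|_{H^{s-1}}^2\le R^\beta A^{2-\beta}$ on $[0,t]$. Hence (3.9) yields
$$A^2\le\|f\|_{H^s}^2+C\langle t\rangle A^{2-\beta}.$$
Divide by $A^{2-\beta}$ and use $\|f\|_{H^s}\le A$. This gives $A^\beta\le\|f\|_{H^s}^\beta+C\langle t\rangle$, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

The resonant system of the quartic equation is
$$\dot a_k=ik\sum_{\substack{\eta_1+\dots+\eta_4=k\\ \eta_1^3+\dots+\eta_4^3=k^3}}a_{\eta_1}a_{\eta_2}a_{\eta_3}a_{\eta_4},\qquad a_{-k}=\overline{a_k},\quad a_0=0. \tag{4.1}$$

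**Proposition 7.** For every $s>1$ and $K\ge1$, system (4.1) has a nonzero solution, supported in a fixed finite set, such that $\|a(T)\|_{H^s}\ge2K\|a(0)\|_{H^s}$ for some $T>0$.

We prove this in §§4.1–4.3 and transfer it to (1.1) in §4.4.

### 4.1. Chains of resonances

A *chain* of length $L$ consists of positive reals $k_0,\dots,k_L$ and $b_j,d_j,e_j$ for $1\le j\le L$, satisfying
$$k_{j-1}+b_j=k_j+d_j+e_j,\qquad k_{j-1}^3+b_j^3=k_j^3+d_j^3+e_j^3. \tag{4.2}$$
Its couplings are $\gamma_j=(k_{j-1}k_jb_jd_je_j)^{1/2}$.

We first construct a model chain. Given $0<h\le k$, take
$$(k_{j-1},k_j,b_j,d_j,e_j)=(k,\ k+h,\ 3d+h,\ d,\ 2d).$$
Then (4.2) reduces to
$$6d^3+9d^2h+3dh^2=k^2h+kh^2.$$
This equation has a unique positive root $d$, which is continuous in $h$. Since $h\le(k^2h)^{1/3}$, the root satisfies $d\asymp(k^2h)^{1/3}$. Thus $\gamma_j^2\asymp k^4h$. For large $k$, the intermediate value theorem provides $h\asymp k^{-4}$ with $\gamma_j=1$.

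Start from a large absolute constant $k_0$ and iterate. Then $k_j^5-k_{j-1}^5\asymp1$, so the model chain satisfies, uniformly in $L$,
$$\gamma_j=1,\qquad k_j\asymp(1+j)^{1/5},\qquad b_j,d_j,e_j\asymp j^{-2/15}, \tag{4.3}$$
$$d_j<e_j<b_j,\qquad d_j+e_j<k_{j-1}<k_j. \tag{4.4}$$

### 4.2. Transport along the chain

To any chain associate the real system
$$\begin{aligned}\dot x_j&=\gamma_jy_jz_j^2x_{j-1}-\gamma_{j+1}y_{j+1}z_{j+1}^2x_{j+1}&&(0\le j\le L),\\ \dot y_j&=-\gamma_jx_{j-1}x_jz_j^2,\qquad\dot z_j=\gamma_jx_{j-1}x_jy_jz_j&&(1\le j\le L),\end{aligned} \tag{4.5}$$
where $x_j=0$ for $j\notin[0,L]$ and the corresponding terms are omitted. Put $m_j=x_j^2$ and $q_j=\sum_{i\ge j}m_i$. Then
$$\dot q_j=2\gamma_jy_jz_j^2x_{j-1}x_j\qquad(1\le j\le L).$$
The quantities $\sum m_j$, $y_j^2+q_j$ and $z_j^2-q_j$ are conserved, so solutions are global. With $\nu=2s+1>3$, define
$$\mathcal N=\sum_{j=0}^Lk_j^\nu x_j^2+\sum_{j=1}^L\big(b_j^\nu y_j^2+(d_j^\nu+e_j^\nu)z_j^2\big).$$

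**Lemma 8.** For the model chain and large $L$, there are a nonzero solution of (4.5) and a time $T>0$ with $\mathcal N(T)\ge c_sL^{(\nu-3)/5}\mathcal N(0)$, where $c_s>0$ is independent of $L$.

*Proof.* Let $J(q)=(4B+q)\sqrt{B-q}$ on $[0,1]$. As $B\to\infty$, we have $J'=-B^{1/2}(1+o(1))$ and $J''=O(B^{-1/2})$. Fix $B>1$ so that
$$\min(-J')>2\max|J''|. \tag{4.6}$$
Take initial data $x_0=x_1=2^{-1/2}$, all other $x_j=0$, and
$$y_j=\sqrt{B-q_j},\qquad z_j=\sqrt{4B+q_j}.$$
These last two identities persist in time. Writing $J_j=J(q_j)$ for $j\in\mathbb Z$, we get
$$\dot x_j=J_jx_{j-1}-J_{j+1}x_{j+1}\qquad(0\le j\le L).$$

*Monotonicity.* We have $J_{j+1}-J_j=\kappa_jm_j$, where
$$\kappa_j=-\int_0^1J'(q_{j+1}+\theta m_j)\,d\theta>0.$$
Let $\mathcal M=\sum_jx_{j-1}x_j$. Differentiating and shifting indices gives
$$\dot{\mathcal M}=\sum_{j\in\mathbb Z}\kappa_jm_j(m_j-x_{j-1}x_{j+1})+J(1)m_0-J(0)m_L. \tag{4.7}$$
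Write $\nabla m_j=m_{j+1}-m_j$. Since $2x_{j-1}x_{j+1}\le m_{j-1}+m_{j+1}$, twice the sum in (4.7) is at least
$$\sum_j\nabla(\kappa m)_j\nabla m_j\ge\min(-J')\|\nabla m\|_2^2-\|m\|_2\|\nabla\kappa\|_\infty\|\nabla m\|_2. \tag{4.8}$$
The definition of $\kappa_j$ gives $\|\nabla\kappa\|_\infty\le\max|J''|\,\|m\|_\infty$. Since $\sum m_j=1$, we have $\|m\|_2\le\|m\|_\infty^{1/2}$. Also
$$\|m\|_\infty^2\le\sum_j|m_{j+1}^2-m_j^2|\le2\|m\|_2\|\nabla m\|_2.$$
Together these give $\|m\|_2\|m\|_\infty\le\|m\|_\infty^{3/2}\le2\|\nabla m\|_2$. By (4.6), the right side of (4.8) is nonnegative. Hence
$$\dot{\mathcal M}\ge-J(0)m_L.$$

*The boundary term.* We have
$$\frac d{d\tau}\sum_j2^jm_j=\sum_j2^jJ_jx_{j-1}x_j\le2J(0)\sum_j2^jm_j.$$
So, for a small absolute $c>0$ and $T=cL$, we have $m_L\le2^{1-L/2}$ on $[0,T]$. Since $\mathcal M(0)=1/2$, it follows that $\mathcal M\ge1/4$ on $[0,T]$ when $L$ is large.

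*Transport.* The quantity $\Theta=\sum_{j=1}^L\int_0^{q_j}dq/J(q)$ satisfies $\dot\Theta=2\mathcal M\ge1/2$. Therefore, at time $T$,
$$\sum_jjm_j=\sum_{j=1}^Lq_j\ge J(1)\Theta\ge c_1L$$
with $c_1>0$ absolute. Since $j\le L$ and $\sum m_j=1$, the indices $j\ge c_1L/2$ carry mass at least $c_1/2$. By (4.3), $\mathcal N(T)\gtrsim L^{\nu/5}$.

On the other hand, $\nu>3$ gives
$$\mathcal N(0)\lesssim1+\sum_{j=1}^Lj^{-2\nu/15}\lesssim L^{3/5}.\qquad∎$$

### 4.3. Rational chains with no other resonances

Let $S$ be the set of frequencies of a chain, and let $\zeta_j=(k_{j-1},-k_j,b_j,-d_j,-e_j)$.

**Lemma 9.** Arbitrarily near the model chain there is a chain with $4L+1$ distinct rational frequencies and the following property. Suppose that $\eta_1,\dots,\eta_4\in S\cup(-S)$ and $(\sum\eta_i)^3=\sum\eta_i^3$. Then either $\sum\eta_i=0$, or the $\eta_i$ are four distinct entries of one of the quintuples $\pm\zeta_j$.

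*Proof.* Near the model, chains form a real-analytic manifold. The $k_j$, together with any choice of one of $b_j,d_j,e_j$ for each $j$, are local coordinates. This follows from the implicit function theorem, since $b_j^2,d_j^2,e_j^2$ are distinct. Fix a small connected neighborhood $\mathcal U$ of the model on which (4.4) holds.

*Step 1: rational chains are dense in $\mathcal U$.* We use the classical chord construction through two skew lines on a cubic surface; compare [7]. Write $\zeta_j=v+w$, where
$$v=(p_1,-p_1,p_3,-p_3,0),\qquad w=(0,p_2,-p_2,p_4,-p_4),$$
and $(p_1,p_2,p_3,p_4)=(k_{j-1},\,k_{j-1}-k_j,\,d_j+e_j,\,e_j)$. For any vectors of this form,
$$\sum_i(v_i+tw_i)^3=3t\Big(\sum v_i^2w_i+t\sum v_iw_i^2\Big).$$
By (4.4), $\sum v_iw_i^2=-(p_1-p_3)p_2^2-p_3p_4^2\ne0$.

Approximate the $p_i$ by rationals and take $t=-\sum v_i^2w_i/\sum v_iw_i^2$, which is close to $1$. Then $v+tw$ is a rational quintuple near $\zeta_j$ whose entries, and their cubes, sum to zero. Rescale these quintuples successively by rational factors near $1$, so that consecutive ones share the same $k_j$. The result is a nearby rational chain.

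*Step 2: resonances that hold identically.* List the frequencies as $\xi_\alpha$. For $n\in\mathbb Z^{4L+1}$ put
$$\Phi_n=\Big(\sum n_\alpha\xi_\alpha\Big)^3-\sum n_\alpha\xi_\alpha^3.$$
Let $R_j$ have entries $+1$ at $k_{j-1},b_j$, entries $-1$ at $k_j,d_j,e_j$, and zeros elsewhere. By (4.2), $\Phi_{n+R_j}=\Phi_n$ on $\mathcal U$. We claim that if $\Phi_n\equiv0$ on $\mathcal U$, then
$$n=n'+\sum_jl_jR_j,\qquad l_j\in\mathbb Z,\quad\|n'\|_{\ell^1}\le1. \tag{4.9}$$

Fix $j$ and freeze all frequencies except $(w_1,w_2,w_3)=(b_j,-d_j,-e_j)$. Let $n_1,n_2,n_3$ be their coefficients in $\sum n_\alpha\xi_\alpha$. With $h=k_j-k_{j-1}$, the point $w$ moves in the plane $\sum w_i=h$ along an arc of the cubic
$$(h-w_1)(h-w_2)(h-w_3)=-k_{j-1}k_jh\ne0.$$
This cubic contains no complex line, since all three factors would have to be constant on that line. It is therefore irreducible.

By Bézout's theorem, the restriction of $\Phi_n$ to the plane is a constant multiple of the defining polynomial. Its cubic part therefore vanishes in the direction $(1,-1,0)$, which gives $(n_1-n_2)^3=n_1-n_2$. The same holds for the other two pairs. So the integers $n_1,n_2,n_3$ differ pairwise by at most $1$, and two of them are equal. After subtracting a multiple of $R_j$, at most one of them is nonzero.

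Doing this for every $j$ produces a vector $n'$ supported on a coordinate system. Then $\Phi_{n'}=0$ is a polynomial identity in independent variables. This forces $n'$ to be zero or a signed unit vector, proving (4.9).

*Step 3: a generic choice.* Consider the finitely many $\Phi_n$ with $\|n\|_{\ell^1}\le4$ that are not identically zero on $\mathcal U$, together with the differences $\xi_\alpha-\xi_{\alpha'}$ for $\alpha\ne\alpha'$. All of these are nonzero analytic functions. By Step 1, there are rational chains arbitrarily near the model at which none of them vanishes.

Take such a chain and a quadruple as in the statement. Its signed multiplicity vector $n$ has $\|n\|_{\ell^1}\in\{0,2,4\}$ and $\Phi_n=0$, so (4.9) holds. We have $\|n-n'\|_{\ell^1}\le5$, and the positions $b_j,d_j,e_j$ contribute $3|l_j|$ to this norm. Hence $n-n'$ is either $0$ or $\pm R_j$ for a single $j$.

In the first case, parity gives $n=0$, so $\sum\eta_i=0$. In the second case, $n'$ must cancel one of the five entries of $\pm R_j$. This is the other alternative. ∎

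*Proof of Proposition 7.* Choose $L$ so large that Lemma 8 gives $\mathcal N(T)>4K^2\mathcal N(0)$. By continuous dependence on parameters, this inequality persists for a sufficiently close chain from Lemma 9.

Multiply all frequencies by a common denominator. This preserves the property in Lemma 9, rescales time in (4.5), and multiplies $\mathcal N$ by a constant. We may thus assume $S\subset\mathbb N$.

Evaluating $x,y,z$ at time $24\tau$, set
$$a_{k_j}=i\sqrt{k_j}\,x_j,\qquad a_{b_j}=i\sqrt{b_j}\,y_j,\qquad a_{d_j}=i\sqrt{d_j}\,z_j,\qquad a_{e_j}=i\sqrt{e_j}\,z_j.$$
Put $a_{-k}=\overline{a_k}$, and let all other modes vanish.

By Lemma 9, the right side of (4.1) vanishes for $k\notin S\cup(-S)$. For $k\in S$, each resonance (4.2) containing $k$ contributes one monomial, counted $24$ times. The factors $\pm i$ in this monomial multiply to $+1$ for $k=k_j,d_j,e_j$, and to $-1$ for $k=k_{j-1},b_j$. Thus (4.1) reduces exactly to (4.5). Finally, $\|a\|_{H^s}^2=2\mathcal N$. ∎

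### 4.4. From the resonant system to the equation

Fix $K$, and take $a$ and $T$ from Proposition 7. Let $g=\sum a_k(0)e^{ikx}$.

**Lemma 10.** Let $P(z)=z^4+O(z^5)$. There is $A_0>0$ such that, for every integer $\lambda\ge1$ and every $0<A\le A_0$, the solution of (1.1) with $f(x)=Ag(\lambda x)$ exists up to $t_*=T/(\lambda A^3)$ and satisfies
$$\|u(t_*)\|_{H^s}\ge K\|f\|_{H^s}.$$

*Proof.* Constants here may depend on $a,T,P,s$, but not on $A\le1$ or $\lambda$. Write $u(t,x)=Av(\lambda^3t,\lambda x)$ and $\mu=A^3\lambda^{-2}\le A$. Then
$$v_t+v_{xxx}=\mu\,\partial_xP_A(v),\qquad v(0)=g,$$
where $P_A(z)=A^{-4}P(Az)$. The coefficients of $P_A(z)-z^4$ are $O(A)$.

Let $V_0=\sum a_k(\mu t)e^{i(kx+k^3t)}$. By (4.1),
$$(\partial_t+\partial_x^3)V_0-\mu\,\partial_x(V_0^4)=-\mu\sum_{k}\sum_{\omega\in\mathbb Z\setminus\{0\}}r_{k,\omega}(\mu t)e^{i(kx+k^3t+\omega t)}.$$
This is a finite sum with smooth coefficients $r_{k,\omega}$. Define the real function
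$$V=V_0+\mu\sum_{k,\omega}\frac{r_{k,\omega}(\mu t)}{i\omega}e^{i(kx+k^3t+\omega t)}.$$
On $[0,T/\mu]$, in every Sobolev norm,
$$(\partial_t+\partial_x^3)V-\mu\,\partial_xP_A(V)=O(\mu^2+\mu A)=O(\mu A).$$

Fix an integer $m\ge\max(s,2)$ and put $w=v-V$, which has mean zero. Then $\|w(0)\|_{H^m}=O(\mu)$. As long as $\|w\|_{H^m}\le1$, the usual energy estimate gives
$$\frac d{dt}\|w\|_{H^m}^2\le C\mu\|w\|_{H^m}^2+C\mu A\|w\|_{H^m}.$$
Here the only term with $m+1$ derivatives on $w$ is a multiple of $\mu\int P_A'(v)\,\partial_x^{m+1}w\,\partial_x^mw$, and it is integrated by parts.

For small $A$, Gronwall's inequality and continuation give $\|w\|_{H^m}\le CA$ on all of $[0,T/\mu]$. Hence
$$\|v(T/\mu)\|_{H^s}\ge2K\|g\|_{H^s}-CA\ge K\|g\|_{H^s}.$$
Since $v$ has mean zero, $\|u(t)\|_{H^s}=A\lambda^s\|v(\lambda^3t)\|_{H^s}$, and the lemma follows. ∎

*Proof of Theorem 2.* As long as $\|u\|_{H^1}\le1$, conservation of mass and energy gives
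$$\|u(t)\|_{H^1}^2\lesssim\|f\|_{H^1}^2+\|u(t)\|_{H^1}^5.$$
So data that are small in $H^1$ give global solutions with $\sup_t\|u(t)\|_{H^1}\lesssim\|f\|_{H^1}$.

For (a), take $K=C+1$ and $A=\alpha/\lambda$. Then $\|f\|_{H^1}=\alpha\|g\|_{H^1}$. Fix $\alpha\le A_0$ so small that $\sup_t\|u(t)\|_{H^1}\le R$ for every $\lambda$. Now
$$t_*=T\alpha^{-3}\lambda^2,\qquad\|f\|_{H^s}=\alpha\lambda^{s-1}\|g\|_{H^s}=c\,t_*^{(s-1)/2},$$
with $c>0$ independent of $\lambda$. By Lemma 10,
$$\|u(t_*)\|_{H^s}-C\|f\|_{H^s}\ge c\,t_*^{(s-1)/2}>\varphi(t_*)$$
for large $\lambda$.

For (b), assume $\eta\le1$, and take $K=\eta^{-2}$ and $A=\eta\lambda^{-s}/\|g\|_{H^s}$. For large $\lambda$ we have $A\le A_0$ and $f$ is small in $H^1$, so the solution is global. It satisfies $\|f\|_{H^s}=\eta$ and $\|u(t_*)\|_{H^s}\ge1/\eta$. ∎
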